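\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

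\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Mennicke's groups and the Picard group]
{Mennicke's groups and special quotients of the Picard group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\equiv 1 \pmod 4$ be a prime. Mennicke asked whether a certain
two-generator group $G_p$, which maps onto $\PSL_2(\F_p)$, is infinite for all
but finitely many $p$. We identify $G_p$ with the quotient of $\PSL_2(\Z[i])$ by
the unipotent elements of a prime level, as conjectured by Prizmic, and we prove
that for every $p\ge 37$ it is hyperbolic, virtually special and large.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mennicke's groups}

Let $p$ be a prime congruent to $1$ modulo $4$, and let $r$ be an integer with
$r^2\equiv -1 \pmod p$. This paper is about the group
\[
   G_p=\big\langle a,b \;\big|\; a^2=b^p=(ab)^3=(b^r a b^{-2r} a)^2=1 \big\rangle .
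\]
The usual generators of $\PSL_2(\F_p)$ satisfy these relations, so there is an
exact sequence
\[
   1\to N_p\to G_p\to \PSL_2(\F_p)\to 1 .
\]
For $p=5,13,17$, coset enumeration shows that $N_p$ is trivial. In 1982 Mennicke
asked whether $G_p$ is infinite for all but finitely many $p$
\cite[Problem 8.44]{kourovka}.

The problem was recently taken up by Prizmic \cite{prizmic}, who showed by
computer that $G_p$ is infinite for $31$ primes, of which the smallest is $29$.
In each case he found a subgroup of finite index with infinite abelianization.
The first prime for which he could find no such subgroup is $37$, and he asked
whether $G_{37}$ is infinite \cite[Question 8.1]{prizmic}.

Recall that a group is \emph{large} if it has a subgroup of finite index which
maps onto a non-abelian free group. We shall call a group \emph{virtually
special} if it has a subgroup of finite index which is the fundamental group of a
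compact special cube complex, in the sense of Haglund and Wise
\cite{haglund-wise}. Our main result answers both questions in a strong form.

\begin{theorem}
   \label{main}
   Suppose that $p\ge 37$. Then $G_p$ is word-hyperbolic and virtually special,
   and $N_p$ is torsion-free of cohomological dimension $3$. Furthermore $G_p$
   is linear, residually finite and large.
\end{theorem}

The proof involves no machine computation. Together with the computations just
quoted, the theorem shows that $G_p$ is finite precisely when $p\le 17$. Our
method does not apply to the prime $29$, and we do not know whether $G_{29}$ is
hyperbolic or large.

\subsection{Quotients of the Picard group}

We shall write $\cO$ for the ring $\Z[i]$ and $\Gamma$ for the Picard group
$\PSL_2(\cO)$. For $z\in\cO$ we put
$u(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. Given a
non-zero ideal $\ga$ of $\cO$, of norm $\Nm\ga$, let $E(\ga)$ be the normal
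closure of $u(\ga)$ in $\Gamma$. This is contained in the principal congruence
subgroup $\Gamma(\ga)$, by which we mean the kernel of
$\Gamma\to\SL_2(\cO/\ga)/\{\pm1\}$. We define
\[
   Q(\ga)=\Gamma/E(\ga),
   \qquad
   K(\ga)=\Gamma(\ga)/E(\ga).
\]

Let $\gp$ be the prime ideal $(p,i-r)$, which has norm $p$. Prizmic constructed a
surjection $\psi:G_p\to Q(\gp)$, compatible with the maps to $\PSL_2(\F_p)$, and
conjectured that it is injective \cite[Theorem D and Conjecture 6.2]{prizmic}.
We begin by proving his conjecture.

\begin{theorem}
   \label{iso}
   For every prime $p\equiv 1\pmod 4$, the map $\psi:G_p\to Q(\gp)$ is an
   isomorphism. In particular $N_p\cong K(\gp)$.
\end{theorem}

Theorem \ref{main} is then a special case of the following result, in which the
level need not be prime.

\begin{theorem}
   \label{general}
   Let $\ga$ be an ideal of $\cO$ with $\Nm\ga\ge 37$.
   \begin{enumerate}
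      \item[(a)]
      The group $Q(\ga)$ acts properly and cocompactly on a $3$-dimensional
      $\CAT(-1)$ complex, and $K(\ga)$ is torsion-free of cohomological
      dimension $3$.
      \item[(b)]
      The group $Q(\ga)$ acts properly and cocompactly on a $\CAT(0)$ cube
      complex. It is virtually special, linear, residually finite and large.
   \end{enumerate}
\end{theorem}

The number $37$ cannot be lowered, since $Q(6\cO)$ is not hyperbolic (see Remark
\ref{level6}). One consequence of the theorem is that $\Gamma(\ga)$ has subgroups
of finite index which contain all of its parabolic elements and have arbitrarily
large interior cohomology (Corollary \ref{interior}).

\subsection{Octahedra and Hermitian forms}

The group $\Gamma$ preserves a tessellation of hyperbolic space $\bbH^3$ by
regular ideal octahedra. If we restore the ideal vertices and divide by $E(\ga)$,
then we obtain a simply connected complex $X$, in which the link of each vertex is
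the torus $\C/\ga$. We shall show that $X$ is $\CAT(0)$ when its cells are taken
to be regular Euclidean octahedra, and $\CAT(-1)$ when they are taken to be small
regular hyperbolic octahedra. This gives part (a).

For part (b) we need a supply of walls in $X$. These come from binary Hermitian
forms over $\Q(i)$ of discriminant $3/2$. Such a form $f$ takes an odd integer
value at each vertex of the tessellation, and the vertices at which $f=\pm1$ span
a slab which separates the positive vertices from the negative ones. The link of
a vertex in this slab is a small octagon. We prove that the slab embeds in $X$ as
a convex subset for the Euclidean metric, and that every geodesic line in $X$
passes right through one of the slabs. Sageev's construction then produces the
cube complex, and the remaining assertions follow from a theorem of Agol.

\subsection{Relation to earlier work}

The subgroups $E(\ga)$ have been studied in connection with congruence link
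complements, by G\"orner \cite{goerner} and by Baker, Goerner and Reid \cite{bgr}.
G\"orner determined the ideals for which $E(\ga)$ has finite index in $\Gamma$;
they all have norm at most $20$. Thus the bare fact that $G_p$ is infinite for
$p\ge 29$ can also be obtained by combining his theorem with Prizmic's surjection,
although this seems not to have been noticed. What is new here is the
identification of $G_p$ and the determination of its structure. We make no use of
G\"orner's theorem.

The group $Q(\ga)$ is a Dehn filling of $\Gamma$, so it is hyperbolic for all but
finitely many $\ga$ by the work of Osin \cite{osin} (see also
\cite{groves-manning}). Negatively curved metrics on cusped manifolds with their
cusps coned off were constructed by Mosher and Sageev \cite{mosher-sageev} and by
Fujiwara and Manning \cite{fujiwara-manning}, under a hypothesis which in our case
reads $\sqrt{\Nm\ga}>2\pi$. Part (a) of Theorem \ref{general} improves on this
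only by replacing $2\pi$ with $6$, as Agol \cite{agol-six} and Lackenby
\cite{lackenby} did for ordinary Dehn filling. Its main purpose is to provide the
explicit metric needed for part (b).

Wise's special quotient theorem \cite{wise} yields virtually special Dehn
fillings, but only along subgroups of a fixed, unspecified subgroup of finite
index in the cusp group. It therefore applies to levels divisible by a fixed
ideal, and does not reach prime levels. Nor is part (b) a formal consequence of
part (a): Manning and Ruffoni \cite{manning-ruffoni} have constructed
$3$-dimensional pseudomanifolds whose fundamental groups are hyperbolic but not
cubulable. Our general strategy for cubulation is the standard one. The
cocompactness argument is due to Sageev \cite{sageev97}, and the properness
argument is a version of the criterion of Bergeron and Wise \cite{bergeron-wise}.

\section{The Picard group and its quotients}

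In this section we prove Theorem \ref{iso}, and we describe the complex on which
$Q(\ga)$ acts.

\subsection{Generators and relations}

Consider the following elements of $\Gamma$:
\[
   S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
   L=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
   T=u(1),\qquad U=u(i).
\]
It is classical (see \cite{swan} or \cite{fine}) that these generate $\Gamma$,
with defining relations
\begin{equation}
   \label{presentation}
   S^2=L^2=(SL)^2=(TL)^2=(UL)^2=(ST)^3=(USL)^3=[T,U]=1 .
\end{equation}
As $\gp=\Z p+\Z(i-r)$, the group $Q(\gp)$ is obtained by adding the relations
$T^p=1$ and $U=T^r$.

We recall the definition of $\psi$ from \cite{prizmic}. The matrix $USU^{-2}S$ has
trace zero, and so has order $2$ in $\Gamma$. Hence there is a homomorphism
$\psi:G_p\to Q(\gp)$ with $\psi(a)=S$ and $\psi(b)=T$. It is surjective, because
$SL=USU^{-1}SU$. To construct an inverse, we shall use the elements
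\[
   x=b^r,\qquad y=ax^{-1}a,\qquad w=xyx
\]
of $G_p$. Note that $x^p=y^p=1$.

\begin{lemma}
   \label{braid}
   In $G_p$ we have $w^2=1$, $w=yxy$ and $wxw^{-1}=y$.
\end{lemma}

\begin{proof}
   Let $w'=yxy$. The last defining relation of $G_p$ says that $(xy^2)^2=1$, and
   so $w'^2=1$. Conjugation by $a$ takes $x$ to $y^{-1}$ and $y$ to $x^{-1}$. It
   therefore takes $w'$ to $w^{-1}$, and so $w^2=1$.

   Now let $z=ww'=(xy)^3$. We have
   \[
      x^{-1}zx=(yx)^3=w'w=z^{-1}.
   \]
   Since $x^p=1$ and $p$ is odd, it follows that $z^2=1$ and that $z$ commutes
   with $x$. As $z$ is a power of $xy$, it also commutes with $y$. From the
   identities $w=zw'$ and $w'x=yw$ we get $wxw^{-1}=zy$. Raising this to the
   $p$-th power gives $z^p=1$. Hence $z=1$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
   Let $l=aw$. By the lemma, $awa=(yxy)^{-1}=w$, and so $l^2=(al)^2=1$. We also
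   have $lxl^{-1}=aya=x^{-1}$. Since $b=x^{-r}$, the element $l$ inverts $b$ as
   well, so that $(bl)^2=(xl)^2=1$. Finally,
   \[
      (xal)^3=x\,(wxw)\,xw=xyxw=w^2=1 .
   \]
   Thus $a,l,b,x$ satisfy the relations \eqref{presentation} in place of
   $S,L,T,U$, as well as the two further relations of $Q(\gp)$. This gives a
   homomorphism $Q(\gp)\to G_p$ which is left inverse to the surjection $\psi$.
\end{proof}

\subsection{The octahedral complex}
\label{sect:complex}

We use the upper half-space model of $\bbH^3$. The $\Gamma$-translates of the
regular ideal octahedron with vertices
\[
   \infty,\quad 0,\quad 1,\quad 1+i,\quad i,\quad \tfrac{1+i}{2}
\]
tessellate $\bbH^3$, with four octahedra around each edge (see for example
\cite{goerner}). The set of vertices is $\bbP^1(\Q(i))$, and $\Gamma$ acts
transitively on it. We shall always write a vertex as $(x:y)$ with $x,y\in\cO$
coprime. Two vertices $(x:y)$ and $(x':y')$ are adjacent if and only if
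$|xy'-x'y|=1$.

By a \emph{square} we shall mean one of the unit squares of the grid in $\C$ with
vertex set $\cO$, and by a \emph{centre} we shall mean a point of
$\frac{1+i}{2}+\cO$. There is one octahedron at $\infty$ for each square; its other
vertices are the four corners and the centre of that square.

Let $Y$ be the polyhedral complex obtained by replacing each ideal octahedron with
a compact one. The complement of the vertices in $Y$ is equivariantly homeomorphic
to $\bbH^3$, and the link of $\infty$ is the plane $\C$, tiled by squares. For the
rest of the paper we fix an ideal $\ga$ with $\Nm\ga\ge37$, and we let
\[
   X=E(\ga)\backslash Y,\qquad \pr:Y\to X .
\]

\begin{lemma}
   \label{complex}
   \mbox{}
   \begin{enumerate}
      \item[(a)]
      The map $\pr$ is injective on each closed octahedron, and is a covering map
      away from the vertices. The link of each vertex of $X$ is isomorphic to
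      $\C/\ga$.
      \item[(b)]
      The complex $X$ is locally finite and simply connected.
      \item[(c)]
      The action of $Q(\ga)$ on $X$ is proper and cocompact, and the action of
      $K(\ga)$ is free.
   \end{enumerate}
\end{lemma}

\begin{proof}
   The ideal $\ga$ contains neither $1$ nor $1+i$. Hence no element of
   $\Gamma(\ga)$ takes $\infty$ to another vertex of an octahedron at $\infty$,
   and the stabilizer of $\infty$ in $\Gamma(\ga)$ is $u(\ga)$. Since
   $\Gamma(\ga)$ is normal in $\Gamma$, the corresponding statements hold at
   every vertex. In particular, an element of $\Gamma(\ga)$ which preserves a cell
   of positive dimension fixes all of its vertices, and is therefore trivial.
   This proves (a), and shows that $X$ is locally finite and that $K(\ga)$ acts
   freely. Part (c) follows, because $\Gamma(\ga)\backslash Y$ is a finite
   complex.

   The complement of the vertices in $X$ is $E(\ga)\backslash\bbH^3$, whose
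   fundamental group is $E(\ga)$. By van Kampen's theorem, restoring the vertices
   kills all the conjugates of $u(\ga)$. These generate $E(\ga)$, so $X$ is simply
   connected.
\end{proof}

\section{Background on non-positive curvature}

\subsection{Polyhedral complexes}

All our polyhedral complexes are connected, have finitely many isometry types of
cells, and carry their path metrics. They are therefore complete geodesic spaces,
in which each geodesic segment is a finite union of straight segments lying in
cells \cite[Chapter I.7]{bh}. A subset of a $\CAT(1)$ space is called
\emph{$\pi$-convex} if it contains the geodesic between any two of its points
whose distance is less than $\pi$.

\begin{theorem}
   \label{facts}
   \mbox{}
   \begin{enumerate}
      \item
      A piecewise spherical complex is $\CAT(1)$ if and only if it is locally
      $\CAT(1)$ and has no closed local geodesic of length less than $2\pi$.
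      \item
      A simply connected piecewise Euclidean (resp.\ piecewise hyperbolic) complex
      is $\CAT(0)$ (resp.\ $\CAT(-1)$) if the link of every vertex is $\CAT(1)$.
      \item
      The space obtained by gluing two compact $\CAT(1)$ spaces along an isometry
      between closed $\pi$-convex subsets is $\CAT(1)$.
      \item
      If a map from a complete geodesic space to a complete $\CAT(0)$ space is
      locally an isometric embedding, then it is an isometric embedding.
      \item
      Let $\Sigma$ be a convex spherical polygon and $\Sigma'$ a convex Euclidean
      polygon. Every $1$-Lipschitz map from a subset of $\Sigma$ to $\Sigma'$
      extends to a $1$-Lipschitz map $\Sigma\to\Sigma'$.
   \end{enumerate}
\end{theorem}

\begin{proof}
   For (1) and (2), see \cite[Theorem II.5.4]{bh}. Part (3) is Reshetnyak's gluing
   theorem; see \cite[Theorem II.11.1]{bh} and \cite[Chapter 9]{akp}. Part (4)
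   follows from \cite[Proposition II.4.14]{bh}. Part (5) is the case $\kappa=0$ of
   the extension theorem of Lang and Schroeder \cite[Theorem A]{lang-schroeder}.
\end{proof}

\subsection{Walls and cube complexes}
\label{sect:walls}

A \emph{wall} in a set $V$ is a partition of $V$ into two non-empty subsets, called
its sides. Two walls are \emph{transverse} if each side of one meets each side of
the other. Suppose that a group $G$ acts on $V$, and that $\cW$ is a $G$-invariant
set of walls such that any two points of $V$ are separated by only finitely many
members of $\cW$.

Sageev's construction \cite{sageev95}, in the form given in \cite{chatterji-niblo}
and \cite{nica}, provides an action of $G$ on a $\CAT(0)$ cube complex $Z(\cW)$. A
vertex $\omega$ of $Z(\cW)$ is a choice of one side of each wall, such that the
chosen sides meet pairwise, and such that each $v\in V$ lies in all but finitely
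many of them. The hyperplanes of $Z(\cW)$ correspond to the walls, and those which
meet a given cube correspond to pairwise transverse walls.

\begin{lemma}
   \label{cocompact-criterion}
   If there are only finitely many $G$-orbits of finite sets of pairwise transverse
   walls, then there are only finitely many $G$-orbits of cubes in $Z(\cW)$.
\end{lemma}

\begin{proof}
   The complex has finite dimension, so each cube lies in a maximal one. If two
   distinct cubes of a $\CAT(0)$ cube complex meet the same hyperplanes, then they
   are the ends of the product of a cube with an edge path, and so neither is
   maximal. A maximal cube is therefore determined by its set of walls.
\end{proof}

\begin{theorem}[{Agol \cite[Theorem 1.1 and Corollary 1.2]{agol}}]
   \label{agol}
   A non-elementary word-hyperbolic group which acts properly and cocompactly on a
   $\CAT(0)$ cube complex is virtually special, linear and large.
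\end{theorem}

\section{Curvature of the octahedral complex}

Let $0<s\le\pi/3$. There is a compact regular octahedron whose faces have angles
$s$; it is Euclidean (with edges of length $1$, say) if $s=\pi/3$, and hyperbolic
otherwise. We shall write $X_s$ for the complex $X$ with each cell modelled on this
octahedron.

\subsection{The link of a vertex}

The link of a vertex in the octahedron is a regular spherical quadrilateral
$\Sigma_s$ with sides of length $s$. Thus the link $\Lambda$ of $\infty$ in $Y$ is
the plane $\C$, with a path metric $d$ in which each square is a copy of
$\Sigma_s$. We make this identification in such a way that every symmetry of the
grid is an isometry of $\Lambda$. The link of a vertex of $X_s$ is $\Lambda/\ga$.

\begin{lemma}
   \label{short}
   There is a map $h:\Lambda\to\C$, commuting with translations by $\cO$, such
   that
   \[
      s\,|h(\xi)-h(\eta)|\le d(\xi,\eta)
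      \qquad\hbox{for all }\xi,\eta\in\Lambda .
   \]
   It fixes each point of $\cO$, and takes each side and each diagonal of a square
   into itself.
\end{lemma}

\begin{proof}
   The corners of $\Sigma_s$ form a Euclidean square in $\R^3$, so the length $e$
   of a diagonal of $\Sigma_s$ satisfies
   \[
      \sin(e/2)=\sqrt2\,\sin(s/2)\ge\sin(\sqrt2\,s/2).
   \]
   Hence $e\ge\sqrt2\,s$. The obvious map from the corners of $\Sigma_s$ to those
   of a Euclidean square $\Sigma'$ of side $s$ is therefore $1$-Lipschitz. By
   Theorem \ref{facts}(5), it extends to a $1$-Lipschitz map
   $h_0:\Sigma_s\to\Sigma'$. Replacing $h_0$ by the average of the maps
   $g^{-1}h_0g$ over the eight symmetries $g$ of the square, we may assume that it
   is equivariant, and so takes diagonals into diagonals. It takes each side
   isometrically to the corresponding side, since the distance between the
   endpoints is preserved. The copies of $h_0$ therefore fit together, and after
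   rescaling they give the map $h$.
\end{proof}

\begin{proposition}
   \label{link}
   The space $\Lambda$ is $\CAT(1)$. If $s\sqrt{\Nm\ga}\ge2\pi$, then so is
   $\Lambda/\ga$.
\end{proposition}

\begin{proof}
   We first show, by induction on the number of squares, that a rectangle made of
   squares is $\CAT(1)$ in its own path metric. This is clear for a single square.
   A larger rectangle is obtained by gluing two smaller ones along a side. By
   Lemma \ref{short} this side is a geodesic segment in each of them, and it is
   $\pi$-convex because geodesics of length less than $\pi$ in a $\CAT(1)$ space
   are unique. We may therefore apply Theorem \ref{facts}(3).

   Every compact subset of $\Lambda$ lies in the interior of a rectangle. It
   follows from Theorem \ref{facts}(1) that $\Lambda$ is $\CAT(1)$. A closed local
   geodesic in $\Lambda/\ga$ lifts either to a closed local geodesic in $\Lambda$,
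   or to a path from a point $\xi$ to $\xi+\lambda$, where $0\ne\lambda\in\ga$. In
   the first case its length is at least $2\pi$. In the second, its length is at
   least $s|\lambda|\ge s\sqrt{\Nm\ga}$ by Lemma \ref{short}. Applying Theorem
   \ref{facts}(1) again gives the result.
\end{proof}

\subsection{Hyperbolicity}

\begin{proof}[Proof of Theorem \ref{general}(a)]
   As $\Nm\ga>36$, we may choose $s<\pi/3$ with $s\sqrt{\Nm\ga}\ge2\pi$. Then
   $X_s$ is $\CAT(-1)$ by Lemma \ref{complex}, Proposition \ref{link} and Theorem
   \ref{facts}(2). In particular $X$ is contractible, and so
   $\Gamma(\ga)\backslash Y$ is a finite $3$-dimensional classifying space for
   $K(\ga)$. The sum of its octahedra, oriented as in $\bbH^3$, is a non-zero
   $3$-cycle. Hence $K(\ga)$ has cohomological dimension $3$, and in particular it
   is torsion-free.
\end{proof}

It follows that $Q(\ga)$ is a non-elementary word-hyperbolic group. From now on we
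shall take $s=\pi/3$, so that $X$ and $Y$ are piecewise Euclidean.

\begin{corollary}
   \label{cat0}
   With this metric, $X$ is $\CAT(0)$ and Gromov hyperbolic.
\end{corollary}

\begin{proof}
   The first assertion follows from Proposition \ref{link} as before. The second
   holds because $X$ is quasi-isometric to $Q(\ga)$.
\end{proof}

\begin{remark}
   \label{level6}
   The proof that $X$ is $\CAT(0)$ is still valid for the ideal $6\cO$, of norm
   $36$. The triangles of $Y$ with vertices in $\bbP^1(\Q)$ form the Farey complex,
   and the quotient of this by the normal closure of $u(6)$ in $\PSL_2(\Z)$ is the
   Euclidean plane, tiled by equilateral triangles. By Lemma \ref{short}, the circle
   $\R/6\Z$ embeds isometrically in $\Lambda/6\cO$. Hence the plane embeds
   isometrically in $X$, by Theorem \ref{facts}(4), and $Q(6\cO)$ is not hyperbolic.
\end{remark}

\subsection{An octagon in the link}

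When $s=\pi/3$, the diagonals of $\Sigma_s$ have length $\pi/2$. Its angles are
equal to the dihedral angle $\theta=\arccos(-1/3)$ of a Euclidean octahedron, and
we note that $\theta<2\pi/3$.

For a centre $c$, we let $\Omega_c\subset\Lambda$ be the octagon
\[
   \Omega_c=\big\{c+\zeta \;:\; |\re\zeta|\le\tfrac32,\ \ |\im\zeta|\le\tfrac32,\ \
   |\re\zeta\pm\im\zeta|\le2\big\}.
\]
It is made up of the square with centre $c$, which we shall call the \emph{middle
square}, the four squares which share a side with it, and one half of each of the
four squares which share only a corner with it. The angle of $\Omega_c$ at each of
its eight vertices is $3\theta/2$, which is less than $\pi$.

\begin{proposition}
   \label{octagon}
   \mbox{}
   \begin{enumerate}
      \item[(a)]
      The octagon $\Omega_c$ is $\pi$-convex in $\Lambda$.
      \item[(b)]
      For every non-zero $\lambda\in\ga$ we have
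      $d(\Omega_c,\Omega_c+\lambda)\ge\pi$.
      \item[(c)]
      If $\xi$ is in the middle square and $\eta$ is in $\Omega_c$, then
      $d(\xi,\eta)<\pi$.
   \end{enumerate}
\end{proposition}

\begin{proof}
   The octagon is an intersection of eight half-planes, each of which is bounded by
   the fixed line of a reflection preserving the grid. Such a line is $\pi$-convex,
   by the uniqueness of geodesics of length less than $\pi$. A geodesic of length
   less than $\pi$ therefore cannot leave one of the half-planes and return to it.
   This proves (a).

   For (b), we may assume by symmetry that $\lambda=m+ni$ with $m\ge n\ge0$. Since
   $m^2+n^2\ge37$, either $m\ge6$, or else $m=5$ and $m+n\ge9$. The Euclidean
   distance between the two octagons is at least $m-3$, and also at least
   $(m+n-4)/\sqrt2$; so in both cases it is at least $3$. A path between them
   passes through their boundaries, and the map $h$ of Lemma \ref{short} takes each
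   boundary into itself. The path therefore has length at least $3s=\pi$.

   For (c), regard the corners of $\Sigma_s$ as unit vectors in $\R^3$. Their inner
   products are positive, except that opposite corners are orthogonal. Hence two
   points of a square are at distance less than $\pi/2$, unless they are opposite
   corners. It follows that $\eta$ is at distance less than $\pi/2$ from some corner
   of the middle square, while $\xi$ is at distance at most $\pi/2$ from every
   corner.
\end{proof}

\section{Hermitian forms of discriminant $3/2$}

In this section we construct a family of convex subsets of $X$, each of which has
two sides.

\subsection{Values at the vertices}
\label{sect:values}

Let $\cF$ be the set of Hermitian forms
\[
   f(x,y)=A|x|^2+Bx\bar y+\bar B\bar xy+C|y|^2
\]
with $A,C\in\Z$ and $B\in\frac{1+i}{2}+\cO$, such that $|B|^2-AC=3/2$. The
substitutions $u(z)$, $S$ and $L$ replace $B$ by $B+A\bar z$, $-\bar B$ and $-B$
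respectively, and so $\cF$ is invariant under $\Gamma$. It is also invariant under
$f\mapsto-f$. For a vertex $v=(x:y)$ of $Y$, we shall write $f(v)$ for the integer
$f(x,y)$.

\begin{lemma}
   \label{values}
   Let $f\in\cF$. Then $f(v)$ is odd for every vertex $v$. If $f$ has opposite
   signs at two adjacent vertices, then its values there are $1$ and $-1$.
\end{lemma}

\begin{proof}
   We may assume that one of the vertices in question is $\infty$, where the value
   is $A$. Every element of $\frac{1+i}{2}+\cO$ has squared modulus in
   $\frac12+2\Z_{\ge0}$. Hence $AC=|B|^2-\frac32$ is odd. For a neighbour $z\in\cO$
   of $\infty$, we have $Af(z)=|Az+\bar B|^2-\frac32\ge-1$.
\end{proof}

The forms in $\cF$ with $f(\infty)=1$ are the forms
\[
   f_c(x,y)=|x-cy|^2-\tfrac32|y|^2,
\]
where $c$ is a centre. At a point $z\in\cO$ we have $f_c(z)=|z-c|^2-\frac32$. This
is $-1$ at the four corners of the middle square of $\Omega_c$, it is $1$ at the
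eight vertices of $\Omega_c$, and it is at least $3$ elsewhere. At a centre $c'$ we
have $f_c(c')=2|c'-c|^2-3$. The values of $f_c$ on the octahedron over the square
with centre $c'$ are therefore as follows:
\begin{equation}
   \label{table}
   \begin{array}{c|c|c|c}
      |c'-c|^2 & \hbox{at }\infty & \hbox{at the corners, in cyclic order} &
      \hbox{at }c'\\
      \hline
      0 & 1 & -1,\,-1,\,-1,\,-1 & -3\\
      1 & 1 & -1,\,-1,\,1,\,1 & -1\\
      2 & 1 & -1,\,1,\,3,\,1 & 1\\
      \ge4 & 1 & \hbox{all positive} & \ge5
   \end{array}
\end{equation}

\begin{definition}
   Let $f\in\cF$. For an octahedron $P$ of $Y$, let $P_f$ be the convex hull in $P$
   of those vertices of $P$ at which $f=\pm1$. We define $\tilde C_f$ to be the
   union of the sets $P_f$. Its image $C_f=\pr(\tilde C_f)$ will be called the
   \emph{carrier} of $f$.
\end{definition}

The intersection of $P_f$ with a face of $P$ depends only on that face, so we have
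$\tilde C_f\cap P=P_f$. Any vertex at which $f=\pm1$ may be moved to $\infty$, and
so we can read off the local structure of $\tilde C_f$ from \eqref{table}. The link
of such a vertex in $\tilde C_f$ is an octagon $\Omega_c$. Furthermore, if $f$
takes both signs on the vertices of $P$, then by Lemma \ref{values} there are just
two possibilities:
\begin{itemize}
   \item
   $f$ is $1$ on the vertices of one face of $P$ and $-1$ on those of the opposite
   face, and $P_f=P$;
   \item
   $f$ is $\pm1$ at one vertex, $\mp1$ at its four neighbours and $\mp3$ at the
   opposite vertex, and $P_f$ is a pyramid forming one half of $P$.
\end{itemize}

We define a function $\tilde\phi_f:Y\to[-1,1]$ as follows. On an octahedron where
$f$ has constant sign, $\tilde\phi_f$ is equal to that sign. In the two cases
above, $\tilde\phi_f$ is the affine function on $P_f$ which agrees with $f$ at the
vertices, and it is constant on the closure of $P\setminus P_f$. On each triangle
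this is the affine function which agrees with the sign of $f$ at the vertices, so
$\tilde\phi_f$ is well-defined and continuous. The set where
$|\tilde\phi_f|<1$ is open in $Y$, lies in $\tilde C_f$, and contains no vertex.

\begin{lemma}
   \label{connected}
   The complex $\tilde C_f$ is non-empty and connected.
\end{lemma}

\begin{proof}
   The equation $f=0$ defines a circle in $\bbP^1(\C)$ which passes through no
   vertex. The plane in $\bbH^3$ bounded by this circle meets exactly those ideal
   cells on whose vertices $f$ takes both signs. Each such cell has an edge along
   which $f$ changes sign, and this edge is in $\tilde C_f$ by Lemma \ref{values}.
   Since the plane is connected, all these edges lie in one component of
   $\tilde C_f$. By \eqref{table}, every vertex of $\tilde C_f$ lies on such an
   edge.
\end{proof}

\subsection{Convexity of the carriers}

\begin{theorem}
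   \label{convex}
   Give $\tilde C_f$ its own path metric. Then $\pr:\tilde C_f\to X$ is an
   isometric embedding. In particular, $C_f$ is a closed convex subset of $X$.
\end{theorem}

\begin{proof}
   By Theorem \ref{facts}(4), it is enough to prove this locally. Near a vertex,
   $\tilde C_f$ and $X$ are the Euclidean cones on $\Omega_c$ and $\Lambda/\ga$, and
   the metric on a Euclidean cone depends only on the metric of its base truncated
   at $\pi$. By parts (a) and (b) of Proposition \ref{octagon}, the map
   $\Omega_c\to\Lambda/\ga$ preserves the truncated path metrics. Hence $\pr$ is an
   isometric embedding near each vertex of $\tilde C_f$.

   Now let $q$ be any other point of $\tilde C_f$. It lies in the relative interior
   of a face of some $P_f$ (possibly $P_f$ itself); let $v$ be a vertex of that
   face. The octahedra $P'$ containing a point of the half-open segment $[q,v)$ do
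   not depend on the point, and neither do the tangent cones of $P'$ and $P'_f$
   there. So the germ of $\pr:\tilde C_f\to X$ at $q$ is isometric to its germ at a
   point close to $v$, and the result follows.
\end{proof}

We shall use the following consequence without further comment. If
$q\in\tilde C_f$ is not a vertex, then $\pr$ identifies a small neighbourhood of $q$
in the pair $(Y,\tilde C_f)$ with a neighbourhood of $\pr(q)$ in $(X,C_f)$. If $q$
is a vertex, then the link of $\pr(q)$ in $C_f$ is the image of a single octagon.

\subsection{The two sides of a carrier}

\begin{proposition}
   \label{sides}
   There is a unique continuous function $\phi_f:X\to[-1,1]$ such that
   $\phi_f\circ\pr=\tilde\phi_f$ on $\tilde C_f$, and such that $\phi_f=\pm1$ outside
   $C_f$.
\end{proposition}

\begin{proof}
   By Theorem \ref{convex}, we may regard $\tilde\phi_f$ as a function on $C_f$. The
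   subset $D\subset C_f$ on which $|\tilde\phi_f|<1$ is open in $X$. There is
   therefore a continuous map $X\to\R/2\Z$ which is equal to $\tilde\phi_f$ on $C_f$
   and to $1$ on $X\setminus D$. As $X$ is simply connected and $C_f$ is connected,
   this has a unique lift $\phi_f:X\to\R$ which extends $\tilde\phi_f$. On each
   component of $X\setminus C_f$, the lift is constant and equal to an odd integer.
   This integer is $\pm1$, because the closure of the component meets $C_f$.
\end{proof}

Let $V$ be the set of vertices of $X$. The function $\phi_f$ takes the values $1$
and $-1$ on $V$, and so defines a wall $W_f$ in $V$. We let $\cW$ be the set of these
walls, which is invariant under $Q(\ga)$. An edge of $X$ whose ends are separated by
$W_f$ contains a zero of $\phi_f$, and so lies in $C_f$. Conversely, every vertex of
$C_f$ lies on such an edge. Thus $C_f$ is the convex hull of these edges, and is
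determined by $W_f$.

\begin{lemma}
   \label{wallspace}
   \mbox{}
   \begin{enumerate}
      \item[(a)]
      A bounded subset of $X$ meets the carriers of only finitely many walls. In
      particular, only finitely many walls separate two given vertices.
      \item[(b)]
      If $W_f$ and $W_g$ are transverse, then $C_f$ meets $C_g$.
   \end{enumerate}
\end{lemma}

\begin{proof}
   The wall $W_f$ depends only on the $E(\ga)$-orbit of $\pm f$. The forms $f_c$
   fall into $\Nm\ga$ orbits under $u(\ga)$, so each vertex of $X$ lies in the
   carriers of at most $\Nm\ga$ walls. A carrier which meets a closed cell contains
   one of its vertices, and (a) follows since $X$ is locally finite.

   Suppose that $C_f$ and $C_g$ are disjoint. After changing signs, we may assume
   that $\phi_f=1$ on $C_g$ and $\phi_g=1$ on $C_f$. The closed set on which
   $\phi_f=\phi_g=-1$ is then disjoint from both carriers, and so it is also open.
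   It is therefore empty, and the walls are not transverse.
\end{proof}

\section{The action on the cube complex}

\subsection{Geodesics cross carriers}

\begin{definition}
   We shall say that a geodesic line $\gamma:\R\to X$ \emph{crosses} $C_f$ if
   $\gamma^{-1}(C_f)$ is a non-empty compact interval, and $\phi_f\circ\gamma$ takes
   different values on the two components of its complement.
\end{definition}

Since $C_f$ is convex, $\gamma^{-1}(C_f)$ is always connected. To prove that
$\gamma$ crosses $C_f$, it is therefore enough to find a component $[t_0,t_1]$ of
this set with $\phi_f(\gamma(t_0))\ne\phi_f(\gamma(t_1))$.

\begin{proposition}
   \label{cross-vertex}
   A geodesic line which passes through a vertex of $X$ crosses a carrier.
\end{proposition}

\begin{proof}
   We may assume that $\gamma(0)=\pr(\infty)$. The direction in which $\gamma$ leaves
   this vertex lies in the image of some square. Let $c$ be the centre of this
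   square, let $P$ be the octahedron over it, and take $f=f_c$. Then $P_f$ is a
   pyramid with apex $\infty$, and $\tilde\phi_f$ is $1$ at the apex and $-1$ on the
   base.

   The two directions of $\gamma$ at $\gamma(0)$ are at distance at least $\pi$ in
   $\Lambda/\ga$. By Proposition \ref{octagon}(c), the backward direction is not in
   the image of $\Omega_c$. Hence $\gamma(t)\notin C_f$ for small negative $t$.

   Near a point of an open cell, $X$ is the product of that cell with a cone. A
   geodesic travelling within an open cell therefore continues in a straight line
   until it reaches the boundary of the cell. So $\gamma$ runs straight through
   $\pr(P_f)$, and arrives at a point $q=\gamma(t_1)$ of the base. We must show that
   it leaves $C_f$ immediately afterwards. There are three cases.
   \begin{enumerate}
      \item[(i)]
      Suppose $q$ is in the interior of the base. Then it is in the interior of
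      $\pr(P)$, and $\gamma$ continues into the other half of the octahedron.
      \item[(ii)]
      Suppose $q$ is in the interior of an edge of the base. The form $f$ has the
      value $-1$ at both ends of this edge, so in the link of either end the edge
      corresponds to a vertex of the octagon. Near $q$, the space $X$ is therefore
      the product of an interval with a cone of angle $4\theta$, and $C_f$ is the
      product of that interval with a sector of angle $3\theta/2<\pi$. The
      projection of $\gamma$ to the cone is a non-constant geodesic through the
      apex. Its two halves make an angle of at least $\pi$, and the incoming half is
      in the sector. Hence the outgoing half is not.
      \item[(iii)]
      Suppose $q$ is a vertex. Then $\gamma$ arrives along an edge on which $f$
      changes sign, and this edge corresponds to a corner of the middle square of
      the octagon at $q$. By Proposition \ref{octagon}(c), the outgoing direction is
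      not in the image of the octagon.
   \end{enumerate}
   Thus $[0,t_1]$ is a component of $\gamma^{-1}(C_f)$, and $\phi_f\circ\gamma$ takes
   the values $1$ and $-1$ at its ends.
\end{proof}

The geodesics which avoid the vertices may be lifted to $Y$. To deal with these we
shall use the geometry of $\bbH^3$.

\begin{lemma}
   \label{circle}
   If $z,z'\in\C$ and $|z-z'|\ge\sqrt2$, then there is a centre $c$ with
   $|z-c|^2<\frac32<|z'-c|^2$.
\end{lemma}

\begin{proof}
   Let $e=(z-z')/|z-z'|$, and let $D$ be the closed disc of radius $1/\sqrt2$ about
   the point $m=z+(\sqrt{3/2}-1/\sqrt2)e$. By the triangle inequality, every
   $c\in D$ satisfies $|z-c|\le\sqrt{3/2}\le|z'-c|$, and both inequalities are strict
   unless $c=m\pm e/\sqrt2$. If $m\notin\cO$, then there is a centre in the interior
   of $D$. If $m\in\cO$, then there are four centres on the boundary of $D$, and at
   least two of them have the required property.
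\end{proof}

\begin{lemma}
   \label{far}
   If two octahedra $P$ and $P'$ are sufficiently far apart in $Y$, then there is a
   form $f\in\cF$ such that $f<-1$ on the vertices of $P$ and $f>1$ on the vertices
   of $P'$.
\end{lemma}

\begin{proof}
   We begin with two remarks about the \emph{denominator} $|y|$ of a vertex $(x:y)$.
   Firstly, the vertices of bounded denominator form finitely many orbits under
   $u(\cO)$, and so they lie at bounded distance from $\infty$ in $Y$. Secondly,
   adjacent finite vertices differ by $1/|yy'|$ in absolute value. Hence an ideal
   octahedron whose vertices all have denominator at least $R$ lies below a
   hemisphere of radius $2R^{-2}$.

   Suppose that the conclusion fails for a sequence of pairs $P_n,P'_n$ whose
   distance in $Y$ tends to infinity. Join interior points of the corresponding
   ideal octahedra by a geodesic segment in $\bbH^3$. This segment is covered by a
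   finite chain of octahedra, each meeting the next. It therefore contains a point
   $m_n$ of an octahedron $M_n$ whose distances in $Y$ from $P_n$ and from $P'_n$
   both tend to infinity.

   Every point of the standard fundamental domain for $\Gamma$ has height at least
   $1/\sqrt2$, so after applying elements of $\Gamma$ we may assume that this is true
   of $m_n$. By the two remarks above, $M_n$ then lies at bounded distance from
   $\infty$ in $Y$. Hence the denominators of all the vertices of $P_n$ and $P'_n$
   tend to infinity, and the Euclidean diameters of these ideal octahedra tend to
   zero. After translating by $\cO$ and passing to a subsequence, we may assume that
   $P_n$ converges to a point $z\in\C$, and $P'_n$ to a point
   $z'\in\C\cup\{\infty\}$.

   If $z'$ is finite then $|z-z'|\ge\sqrt2$, since our segments reach height
   $1/\sqrt2$; in this case we choose $c$ as in Lemma \ref{circle}. If $z'=\infty$,
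   then we let $c$ be a centre nearest to $z$. Now
   \[
      f_c(x,y)=|y|^2\big(|x/y-c|^2-\tfrac32\big)
   \]
   tends to $-\infty$ on the vertices of $P_n$ and to $+\infty$ on those of $P'_n$.
   This is a contradiction.
\end{proof}

\begin{theorem}
   \label{cross}
   Every geodesic line in $X$ crosses a carrier.
\end{theorem}

\begin{proof}
   By Proposition \ref{cross-vertex}, we may assume that the line $\gamma$ avoids the
   vertices, and so lifts to a path $\tilde\gamma$ in $Y$. This path is unbounded,
   because $\pr$ does not increase distances. By Lemma \ref{far}, there are $t<t'$
   and $f\in\cF$ such that $\tilde\gamma(t)$ and $\tilde\gamma(t')$ are outside
   $\tilde C_f$, and $\tilde\phi_f$ takes the values $-1$ and $1$ at these points.

   The set $\tilde\gamma^{-1}(\tilde C_f)\cap[t,t']$ is a finite union of compact
   intervals, and $\tilde\phi_f\circ\tilde\gamma$ is locally constant on its
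   complement. Hence it has a component $[t_0,t_1]$ at whose ends this function takes
   different values. Since $\tilde\gamma(t_0)$ and $\tilde\gamma(t_1)$ are not
   vertices, $[t_0,t_1]$ is also a component of $\gamma^{-1}(C_f)$. Thus $\gamma$
   crosses $C_f$.
\end{proof}

\subsection{Cocompactness and properness}

By Lemma \ref{wallspace}(a), we may form the cube complex $Z(\cW)$ of section
\ref{sect:walls}.

\begin{proposition}
   \label{cocompact}
   There are only finitely many $Q(\ga)$-orbits of cubes in $Z(\cW)$.
\end{proposition}

\begin{proof}
   Choose $\delta>0$ so that geodesic triangles in $X$ are $\delta$-slim. Let
   $C_1,\ldots,C_n$ be the carriers of pairwise transverse walls. These are closed
   and convex, and they meet pairwise by Lemma \ref{wallspace}(b). We claim that they
   all meet a single ball of radius $8\delta$.

   Fix $o\in X$, let $q_j$ be the point of $C_j$ nearest to $o$, and number the
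   carriers so that $d(o,q_1)$ is maximal. Given $j$, choose $z\in C_1\cap C_j$. There
   is a point $q'$ of $[o,z]$ within $3\delta$ of $q_1$. Indeed, if
   $d(o,q_1)<2\delta$ then we may take $q'=o$; otherwise the point of $[o,q_1]$ at
   distance $2\delta$ from $q_1$ is at distance $2\delta$ from $[q_1,z]$, and so is
   within $\delta$ of $[o,z]$. Next, $q'$ is within $\delta$ of a point $q''$ of
   $[q_j,z]\cup[o,q_j]$. If $q''\in[q_j,z]$, then $q''\in C_j$. If $q''\in[o,q_j]$,
   then
   \[
      d(o,q'')\ge d(o,q_1)-4\delta\ge d(o,q_j)-4\delta,
   \]
   and so $d(q'',q_j)\le4\delta$. In both cases $d(q_1,C_j)\le8\delta$, which proves
   the claim.

   Since $Q(\ga)$ acts cocompactly on $X$, we may move $q_1$ into a fixed compact set.
   By Lemma \ref{wallspace}(a), there are then only finitely many possibilities for
   the set of walls. The result now follows from Lemma \ref{cocompact-criterion}.
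\end{proof}

\begin{proposition}
   \label{proper}
   The stabilizer in $Q(\ga)$ of each vertex of $Z(\cW)$ is finite.
\end{proposition}

\begin{proof}
   Suppose that a vertex $\omega$ has infinite stabilizer. As $K(\ga)$ is
   torsion-free and has finite index, $\omega$ is fixed by an element $g$ of infinite
   order. Since the action on the $\CAT(0)$ space $X$ is proper and cocompact, $g$
   translates along a geodesic line $\gamma$ \cite[Chapter II.6]{bh}, say
   $g\gamma(t)=\gamma(t+\tau)$ with $\tau>0$.

   By Theorem \ref{cross}, $\gamma$ crosses a carrier $C_f$. We choose the sign of $f$
   so that $\omega$ selects the side $\phi_f=-1$ of $W_f$. Replacing $g$ by $g^{-1}$
   and reversing $\gamma$ if necessary, we may assume that $\phi_f(\gamma(t))=1$ for
   large $t$. The function $t\mapsto d(\gamma(t),C_f)$ is convex, and its zero set is
   non-empty and compact, so it tends to infinity.

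   Fix a vertex $v$ of $X$. The distance from $g^nv$ to $\gamma(n\tau)$ is independent
   of $n$. Hence $d(g^nv,C_f)\to\infty$, and $\phi_f(g^nv)=1$ for all large $n$. For
   these $n$, the vertex $v$ is not in the side of $g^{-n}W_f$ selected by
   $g^{-n}\omega=\omega$. There are infinitely many distinct walls among the
   $g^{-n}W_f$, because the distances from $v$ to their carriers are unbounded. This
   contradicts the definition of a vertex of $Z(\cW)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(b)]
   By Propositions \ref{cocompact} and \ref{proper}, the complex $Z(\cW)$ is locally
   finite, and $Q(\ga)$ acts on it properly and cocompactly. By part (a), $Q(\ga)$ is
   a non-elementary word-hyperbolic group, so Theorem \ref{agol} applies. Finally, a
   finitely generated linear group is residually finite.
\end{proof}

\subsection{Implications for $G_p$ and for the Picard group}

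\begin{proof}[Proof of Theorem \ref{main}]
   By Theorem \ref{iso}, we have $G_p\cong Q(\gp)$ and $N_p\cong K(\gp)$. Since
   $\Nm\gp=p\ge37$, the result follows from Theorem \ref{general}.
\end{proof}

For a subgroup $\Delta$ of finite index in $\Gamma(\ga)$, we write
$H^1_!(\Delta,\Q)$ for the interior cohomology, i.e.\ the space of homomorphisms
$\Delta\to\Q$ which vanish on all parabolic elements.

\begin{corollary}
   \label{interior}
   Suppose that $\Nm\ga\ge37$. Then $E(\ga)$ is the intersection of the subgroups
   $\Delta$ of finite index in $\Gamma(\ga)$ which contain it, and the dimension of
   $H^1_!(\Delta,\Q)$ is unbounded as $\Delta$ runs through these subgroups.
\end{corollary}

\begin{proof}
   The first assertion is the residual finiteness of $K(\ga)$. The parabolic elements
   of such a subgroup $\Delta$ generate $E(\ga)$, and so
   $H^1_!(\Delta,\Q)=\Hom(\Delta/E(\ga),\Q)$. The second assertion therefore follows
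   from the largeness of $K(\ga)$.
\end{proof}

\begin{remark}
   It is necessary to pass to proper subgroups in order to find any interior
   cohomology at all. By the computations of \cite[Theorem B]{prizmic}, the space
   $H^1_!(\Gamma(\gp),\Q)$ is zero for $34$ of the $56$ primes $p\equiv1\pmod4$ up to
   $653$, including $p=37$.
\end{remark}

\end{document}
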